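\documentclass{amsart}
\usepackage{amssymb}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Shrinking scale equidistribution by integration by parts]{Shrinking scale equidistribution for random waves, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de Courcy-Ireland's theorem that a monochromatic random wave on a compact manifold equidistributes simultaneously on all balls logarithmically larger than the wave scale. The hypotheses on the radius and on the spectral window are weakened along the way. The proof traps each ball between two balls from a finite family and applies a Chernoff bound, whose main input comes from an integration by parts. Weyl's law is used only on the diagonal, to normalize the ensemble.
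\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n\geq 2$. Fix an orthonormal basis of $L^2(M)$ made of real eigenfunctions, $\Delta\phi_j+t_j^2\phi_j=0$ with $t_j\geq0$. Given a frequency $T$ and a window $\eta=\eta(T)$, the \emph{monochromatic random wave} is
\begin{equation}\label{eq:mono}
\phi(x)=\sum_{T-\eta\leq t_j<T}c_j\phi_j(x).
\end{equation}
The $c_j$ are independent Gaussians of mean $0$ and variance $\sigma^2=\vol(M)/N$, where $N$ is the number of terms. We study the averages
\[
X_z=\frac{1}{\vol(B_r(z))}\int_{B_r(z)}|\phi|^2
\]
over closed geodesic balls of radius $r=r(T)$.

\begin{theorem}\label{thm:main}
There is a constant $\eta_0$, depending only on $(M,g)$, with the following property. If $\eta_0\leq\eta(T)\leq T$ and $(rT)^{n-1}/\log T\to\infty$ as $T\to\infty$, then for every $\varepsilon>0$,
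\[
\prob\Big\{\sup_{z\in M}\big|X_z-\E X_z\big|\geq\varepsilon\Big\}\to0.
\]
\end{theorem}

This contains the main theorem of de Courcy-Ireland \cite[Theorem 1]{dCI}, which has the same conclusion and assumes $\eta/\log T\to\infty$, $\eta\lesssim T^{1/2}$, and $rT/\log T\to\infty$ (or $rT/(\log T)^2\to\infty$ when $n=2$). In Theorem~\ref{thm:main} the window need not grow, and the radius has to exceed the wave scale $1/T$ only by a factor large compared with $(\log T)^{1/(n-1)}$. The condition $n\geq2$ is implicit in \cite{dCI} and cannot be dropped; see Section~\ref{sec:conc}.

We prove the theorem in a quantitative form. Let $D$ be the largest diameter of a component of $M$. For $\eta_0\leq\eta\leq T$, $1/T\leq r\leq D$ and $0<\varepsilon\leq1$,
\begin{equation}\label{eq:precise}
\prob\Big\{\sup_{z\in M}\big|X_z-\E X_z\big|\geq\varepsilon\Big\}
\leq C(\varepsilon r)^{-n}\exp\big(-c\,\varepsilon^2(rT)^{n-1}\big).
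\end{equation}
Here and below, all constants, including those implied by $O$, $\lesssim$ and $\asymp$, depend only on $(M,g)$. The explicit bound of \cite{dCI} has the smaller quantity $((rT)^{-(n-1)/2}+\eta^{-1})^{-1}$ in place of $(rT)^{n-1}$.

We keep from \cite{dCI} the plan of a union bound followed by a Chernoff bound, and remove the two pieces of analysis on which it rests there.

First, \cite{dCI} passes from a grid to all centers through a tail bound for $\|\phi\|_\infty$, which takes a second grid and control of the derivatives of $\phi$. In Section~\ref{sec:union} we use instead that a larger ball carries more mass. No regularity of $\phi$ enters.

Second, \cite{dCI} estimates the variance of $X_z$ from the off-diagonal Weyl law \cite{CH,Ho} and the decay of Bessel functions. In Section~\ref{sec:chernoff} we need only the trace and the largest eigenvalue of the quadratic form $X_z$. The trace is the mean. The largest eigenvalue measures how much mass a single function from the window can put in a ball, and Section~\ref{sec:parts} bounds this by integration by parts. The only non-elementary result quoted is the diagonal Weyl law, which \cite{dCI} also uses for the normalization. It is recalled in Section~\ref{sec:diag}, and the pieces are assembled in Section~\ref{sec:collect}.

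Each tool has precedents. On the round $S^2$, de Courcy-Ireland \cite{dCI2} obtained the exponent in (\ref{eq:precise}) by diagonalizing $X_z$ with special functions. The mass bound, Lemma~\ref{lem:mass} below, is a known estimate. Sogge \cite[Section 4]{So} proved it for unit windows using the wave parametrix and oscillatory integrals. Han and Tacy \cite[Section 4]{HT} extended it to wider windows, and we take from them the idea of feeding it into a concentration inequality; their uniform equidistribution theorem reaches radii near $T^{-1/2}$. Tacy \cite{Ta} uses restriction estimates in a similar way for line segments. Christianson and Toth \cite{CT} prove Sogge's bound for eigenfunctions by microlocal factorization, and report a Rellich-type argument for convex planar domains. Our proof of the lemma uses the classical multiplier of Rellich and Morawetz \cite{Mo}, in the manner of Perthame and Vega \cite{PV} for the Helmholtz equation on $\R^n$. Trapping a set between two others is the bracketing argument for Glivenko--Cantelli theorems \cite[Section 2.4]{VW}, and the tail bound is a Gaussian case of the Hanson--Wright inequality \cite{HW}. Finally, Muirhead and Wigman \cite{MW} have obtained the scale $(\log T)^{1/(n-1)}/T$ for the related problem of the proportion of a ball on which $\phi$ exceeds a given level, starting from asymptotics of the covariance kernel. We claim no priority for this scale. The contribution here is the short route to the theorem.

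\section{The two-point function on the diagonal}\label{sec:diag}

The pointwise Weyl law \cite{Ho} states that, for a constant $\kappa_n>0$,
\[
\sum_{t_j<t}\phi_j(x)^2=\kappa_nt^n+O\big((1+t)^{n-1}\big)
\]
uniformly in $x\in M$ and $t\geq0$. For $1\leq\eta\leq T$, subtraction gives
\[
\sum_{T-\eta\leq t_j<T}\phi_j(x)^2=\kappa_n\big(T^n-(T-\eta)^n\big)+O(T^{n-1}).
\]
The left side equals $\sigma^{-2}\E[\phi(x)^2]$, and its average over $M$ is $N/\vol(M)=\sigma^{-2}$. The main term on the right is independent of $x$ and of order $\eta T^{n-1}$. Fix $\eta_0\geq1$ so large that the main term is at least twice the error whenever $\eta_0\leq\eta\leq T$, and assume from now on that $\eta$ is in this range. Then
\begin{equation}\label{eq:norm}
\sigma^2\asymp\frac{1}{\eta T^{n-1}},\qquad \E[\phi(x)^2]=1+O(\eta^{-1})\lesssim1.
\end{equation}

\section{Union bound: Inner and outer balls}\label{sec:union}

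Write $\mu(S)=\int_S\phi^2$. We use the volume estimates
\begin{equation}\label{eq:vol}
\vol(B_a(z))\asymp a^n,\qquad
\vol\big(B_{a'}(z)\setminus B_a(z)\big)\lesssim (a')^n-a^n
\qquad(0<a\leq a'\leq2D).
\end{equation}
The first is standard. The second holds because the set in question lies in the image of the Euclidean shell $a<|v|\leq a'$ under $\exp_z$, whose Jacobian is uniformly bounded for $|v|\leq2D$.

\begin{lemma}\label{lem:bracket}
Let $0<r\leq D$ and $0<\delta\leq1/2$. There is a non-random family $\mathcal F$ of $O((\delta r)^{-n})$ balls of radius at most $2r$ such that, whenever
\[
|\mu(B)-\E\mu(B)|\leq\delta r^n\quad\text{for all }B\in\mathcal F,
\]
we have $\sup_z|X_z-\E X_z|\leq C_1\delta$. Here $C_1\geq1$ is a constant.
\end{lemma}

\begin{proof}
Take a maximal $\delta r$-separated set of points $p\in M$. By (\ref{eq:vol}) it has $O((\delta r)^{-n})$ elements. Let $\mathcal F$ consist of the balls $B_p^\pm=B_{(1\pm\delta)r}(p)$. Every $z$ is within $\delta r$ of some $p$, and then
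\[
B_p^-\subseteq B_r(z)\subseteq B_p^+.
\]
Since $\mu$ and $\E\mu$ are positive measures, both $\mu(B_r(z))$ and $\E\mu(B_r(z))$ lie in the interval
\[
\big[\,\E\mu(B_p^-)-\delta r^n,\ \E\mu(B_p^+)+\delta r^n\,\big].
\]
Its length is $2\delta r^n+\E\mu(B_p^+\setminus B_p^-)\lesssim\delta r^n$, by (\ref{eq:norm}) and (\ref{eq:vol}). Now divide by $\vol(B_r(z))\asymp r^n$.
\end{proof}

\section{Chernoff bound for a single ball}\label{sec:chernoff}

It remains to control one ball at a time.

\begin{lemma}\label{lem:tail}
Let $1/T\leq r\leq D$ and $0<\delta\leq1$. For every ball $B$ of radius at most $2r$,
\[
\prob\big\{|\mu(B)-\E\mu(B)|>\delta r^n\big\}\leq2\exp\big(-c\,\delta^2(rT)^{n-1}\big).
\]
\end{lemma}

The input is the following deterministic estimate, proved in the next section. Let $V$ be the real span of the eigenfunctions in (\ref{eq:mono}).

\begin{lemma}\label{lem:mass}
If $u\in V$ and $\|u\|_2=1$, then $\int_{B_r(z)}u^2\lesssim r\eta$ for all $z\in M$ and $r\geq1/T$.
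\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Put $m=(rT)^{n-1}$. The variable $Y=r^{-n}\mu(B)$ is a nonnegative quadratic form in the standard Gaussians $c_j/\sigma$. After an orthogonal change of variables, $Y=\sum_j\lambda_jy_j^2$ with $\lambda_j\geq0$ and independent standard Gaussians $y_j$. By (\ref{eq:norm}), (\ref{eq:vol}) and Lemma~\ref{lem:mass}, there is a constant $A\geq1$ such that
\[
\sum_j\lambda_j=\E Y\leq A,\qquad
\max_j\lambda_j=\frac{\sigma^2}{r^n}\max_{u\in V,\ \|u\|_2=1}\int_Bu^2\leq\frac Am.
\]
Note that the factor $\eta$ from Lemma~\ref{lem:mass} has cancelled against $\sigma^2$. Multiplying the two bounds gives $\sum_j\lambda_j^2\leq A^2/m$.

We have $\E e^{ty_j^2}=(1-2t)^{-1/2}$ for $t<1/2$, and $-\log(1-x)-x\leq x^2$ for $|x|\leq1/2$. So for $|s|\leq m/(4A)$,
\[
\log\E e^{s(Y-\E Y)}=\frac12\sum_j\big(-\log(1-2s\lambda_j)-2s\lambda_j\big)\leq\frac{2A^2s^2}{m}.
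\]
Markov's inequality with $s=\pm\delta m/(4A^2)$ bounds each of the two tails by
\[
\exp\big(-|s|\delta+2A^2s^2/m\big)=\exp\big(-\delta^2m/(8A^2)\big).\qedhere
\]
\end{proof}

\section{Input from integration by parts}\label{sec:parts}

We now prove Lemma~\ref{lem:mass}. It is trivial for $r\geq1$, so let $1/T\leq r\leq1$. All we use about $u$ is that, by its expansion in eigenfunctions,
\begin{equation}\label{eq:quasi}
\|u\|_2=1,\qquad\|\nabla u\|_2\leq T,\qquad\|f\|_2\leq2T\eta,\quad\text{where }f=\Delta u+T^2u.
\end{equation}
We will multiply $f$ by $\langle\nabla\rho,\nabla u\rangle$, where $\rho$ is the distance to $z$ smoothed at scale $r$. The gradient of $\rho$ is bounded while its Hessian is of size $1/r$ on $B_r(z)$, and this produces the factor $r$.

Fix $\ell>0$ with $2\ell$ less than the injectivity radius. Fix a smooth nondecreasing function $h$ on $[0,\infty)$ that equals $t^2$ for $t\leq\ell$ and is constant for $t\geq2\ell$. Define smooth functions on $M$ by
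\[
\rho=\big(r^2+h(d(z,\cdot))\big)^{1/2},\qquad w=r^2\rho^{-3},\qquad b=\tfrac12\Delta\rho-w.
\]
Then $r\leq\rho\lesssim1$ everywhere, and $\rho\lesssim r$ on $B_r(z)$. Moreover,
\begin{equation}\label{eq:weight}
|\nabla\rho|\lesssim1,\qquad|b|\lesssim\rho^{-1},\qquad|\Delta b|\lesssim\rho^{-3},\qquad\Hess\rho\geq(w-C)g.
\end{equation}
Outside $B_\ell(z)$ this is clear, since there $\rho\asymp1$ and $\rho$ has bounded derivatives. Inside, use normal coordinates $x$ at $z$, in which the metric and its derivatives are bounded uniformly in $z$. The functions $\rho=(r^2+|x|^2)^{1/2}$ and $w$ are smooth and homogeneous in $(r,x)\neq0$, of degrees $1$ and $-1$. Their $x$-derivatives of order $k\leq4$ are therefore $O(\rho^{1-k})$ and $O(\rho^{-1-k})$, which gives the first three bounds. The Euclidean Hessian $\delta_{ij}/\rho-x_ix_j/\rho^3$ has smallest eigenvalue $1/\rho-|x|^2/\rho^3=w$. This gives the fourth bound, because the corrections $\Gamma_{ij}^k\partial_k\rho$ and $w(g_{ij}-\delta_{ij})=O(|x|/\rho)$ are bounded.

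Now put
\[
L=|\nabla u|^2-T^2u^2=\tfrac12\Delta(u^2)-uf.
\]
Integrating by parts over $M$ twice, we obtain Rellich's identity
\begin{align*}
\int f\,\langle\nabla\rho,\nabla u\rangle
&=-\int\Hess\rho\,(\nabla u,\nabla u)-\frac12\int\langle\nabla\rho,\nabla L\rangle\\
&=-\int\Hess\rho\,(\nabla u,\nabla u)+\frac12\int L\,\Delta\rho.
\end{align*}
By (\ref{eq:weight}), $\Hess\rho\,(\nabla u,\nabla u)\geq T^2wu^2+wL-C|\nabla u|^2$. Inserting this, and then the second expression for $L$, gives
\begin{align*}
T^2\int wu^2
&\leq CT^2+\int bL-\int f\,\langle\nabla\rho,\nabla u\rangle\\
&=CT^2+\frac12\int u^2\Delta b-\int f\,\big(bu+\langle\nabla\rho,\nabla u\rangle\big).
\end{align*}
Since $|b|\lesssim1/r\leq T$ and $|\nabla\rho|\lesssim1$, the last integral is $O(T^2\eta)$ by Cauchy--Schwarz and (\ref{eq:quasi}). In terms of $I=\int\rho^{-3}u^2$, we have shown that
\[
(rT)^2I\leq C_2\,(T^2\eta+I)
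\]
for a constant $C_2\geq1$. If $(rT)^2\geq2C_2$, the left side absorbs the term $C_2I$. This leaves $I\leq2C_2\eta/r^2$, and so
\[
\int_{B_r(z)}u^2\lesssim r^3I\lesssim r\eta.
\]
The lemma thus holds for all $r\geq\sqrt{2C_2}/T$. For the remaining $r\geq1/T$, enlarge the ball to radius $\sqrt{2C_2}/T$, at the cost of a constant factor.\qed

\section{Assembling the proof of Theorem~\ref{thm:main}}\label{sec:collect}

Let $1/T\leq r\leq D$ and $0<\varepsilon\leq1$, and take $\delta=\varepsilon/(2C_1)$. By Lemma~\ref{lem:bracket}, if $\sup_z|X_z-\E X_z|\geq\varepsilon$, then $|\mu(B)-\E\mu(B)|>\delta r^n$ for one of $O((\varepsilon r)^{-n})$ fixed balls $B$. Summing the bound of Lemma~\ref{lem:tail} over these balls proves (\ref{eq:precise}).

In Theorem~\ref{thm:main} we may assume $\varepsilon\leq1$. We may also replace $r$ by $\min(r,D)$, which leaves the balls unchanged and preserves the hypothesis because $n\geq2$. For large $T$ we have $r\geq1/T$, so (\ref{eq:precise}) bounds the probability by
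\[
C\varepsilon^{-n}\exp\big(n\log T-c\,\varepsilon^2(rT)^{n-1}\big).
\]
This tends to $0$ when $(rT)^{n-1}/\log T\to\infty$.\qed

\section{Conclusion}\label{sec:conc}

If in addition $\eta\to\infty$, however slowly, then (\ref{eq:norm}) allows $\E X_z$ to be replaced by $1$ in Theorem~\ref{thm:main}. The complex-valued variants mentioned in \cite{dCI} have the same proof: $\int_B|\phi|^2$ is still a nonnegative quadratic form in real Gaussians, and Lemma~\ref{lem:mass} applies to real and imaginary parts separately.

The exponent $n-1$ reflects a real obstruction in dimension one. On the circle $\R/2\pi\mathbb Z$, take $\eta=T^{1/2}$ and $r=T^{-3/4}$. Near $0$ we can write $\phi(x)=\operatorname{Re}(e^{iTx}G(x))$, where $G$ has independent complex Gaussian coefficients and frequencies in $[-\eta,0)$. Then $\E|G(x)-G(0)|^2\lesssim(r\eta)^2\to0$ for $|x|\leq r$. Since $rT\to\infty$, it follows that $X_0-|G(0)|^2/2\to0$ in probability. But $|G(0)|^2/2$ is exponentially distributed with mean $1$, so even the single average $X_0$ fails to concentrate.

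\end{document}
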